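\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\mh}{\mathfrak{h}}
\newcommand{\adag}{a^\dagger}
\newcommand{\prt}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\begin{center}
{\LARGE\sffamily Boundary conditions in the quantum\\[2mm]
non-linear Schr\"odinger model with defect}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Caudrelier and Ragoucy stated that a series built on a
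Reflection-Transmission (RT) algebra solves the $N$-component quantum
non-linear Schr\"odinger (NLS) model with a point defect. Their theorem
has three parts: the equation of motion, the boundary conditions at the
defect and the decay at infinity. We give a short proof of the first
and third parts. We show that the second is false for every defect of
their family and every non-zero coupling, so that the theorem cannot be
proved as stated.

We then prove all three parts for another field, the Heisenberg field
of the many-body Hamiltonian. They follow from a single identity
between quadratic forms, for either sign of the coupling and with bound
states allowed.
\end{abstract}

\centerline{PACS numbers: 02.30.Ik, 03.70.+k, 11.10.Kk}

\section{Introduction}

A point defect placed in a one-dimensional Bose gas imposes matching
conditions on the field at the origin. To quantize the system is to
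find a canonical field which obeys these conditions together with the
non-linear Schr\"odinger (NLS) equation. Two methods bear on this
problem, one algebraic and one analytic.

\bigskip

The algebraic method starts from the series solution of the classical
equation due to Rosales \cite{Ros}. On the line, the quantum field is
obtained by inserting Zamolodchikov-Faddeev generators in this series
\cite{Gro,Dav}. Gattobigio, Liguori and Mintchev carried the
construction over to the half-line \cite{GLM}. For a defect which also
transmits, Caudrelier, Mintchev and Ragoucy \cite{CMRbig,CMRletter}
proposed to use the Reflection-Transmission (RT) algebras of
\cite{MRS}. Theorem 3.1 of Caudrelier and Ragoucy \cite{CR} is the
$N$-component form of this proposal. Its proof, the only one we know,
refers to the scalar argument of \cite{CMRbig}, which goes through
states with ordered supports, a density theorem and contour
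integrations at each order.

\bigskip

The analytic method defines the many-body Hamiltonian by a quadratic
form. Kuchment described point conditions for one particle in this way
\cite{Kuc}, and Bolte and Kerner treated bosons with contact
interactions on compact graphs \cite{BK}. Integrability plays no role
there. This matters, because contact interactions on a graph are in
general incompatible with the Bethe ansatz \cite{BG}. Related
obstructions are known in factorized scattering \cite{nogo} and on the
lattice \cite{ZBK}.

\bigskip

Our aim was a simpler proof of Theorem 3.1 of \cite{CR}. \emph{That
theorem is false as stated}: the series violates the boundary
conditions, already between a one-particle and a two-particle state.
The counterexample covers $N=1$, hence also the corresponding quantum
statements of \cite{CMRbig,CMRletter}. To our knowledge it has not
been recorded before. What we prove instead is that the two other
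conclusions hold for the series, and that all three hold once the
series is replaced by the Heisenberg field. The latter result needs
none of the inequalities imposed in \cite{CR} on the parameters. On
the other hand, it gives no explicit formula for the field and does
not imply integrability.

Section \ref{sect-RT} states the problem and proves the equation of
motion and the decay for the series. Section \ref{sect-fail} contains
the counterexample. The corrected theorem is proved in section
\ref{sect-sol}, which can be read directly after section
\ref{sect-model}.

\section{NLS with defect and RT algebras\label{sect-RT}}

\subsection{The $gl(N)$ problem\label{sect-model}}

The data are an integer $N\ge1$, a real coupling $g$, and a defect
\begin{equation}
M=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,\RR)\,,\qquad
\alpha\in\CC\,,\quad|\alpha|=1\,.
\end{equation}
One looks for a field $\Phi_j(x,t)$, $j=1,\dots,N$, with canonical
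equal time commutation relations. For $\varphi,\psi$ in a dense
domain, the matrix elements
$u_j(x,t)=\langle\varphi,\Phi_j(x,t)\psi\rangle$ must obey
\begin{gather}
(i\prt_t+\prt_x^2)\,u_j(x,t)
=2g\,\langle\varphi,\cn_j(x,t)\psi\rangle\,,\qquad x\neq0\,,
\label{eom}\\
\begin{pmatrix}u_j\\ \prt_xu_j\end{pmatrix}(+0,t)
=\alpha M\begin{pmatrix}u_j\\ \prt_xu_j\end{pmatrix}(-0,t)\,,
\label{bc}\\
\lim_{x\to\pm\infty}u_j(x,t)=0\,,\label{decay}
\end{gather}
where $\cn_j$ is the normal ordered cubic term. Scalar products are
antilinear in the first argument.

The domain named in \cite{CR} is the finite particle subspace. Some
regularity of its vectors has to be understood: for $\varphi$ the
vacuum and $\psi$ an arbitrary one-particle vector, $u$ is merely
square integrable and (\ref{bc}) has no meaning.

\subsection{The RT field}

The RT algebra has bulk generators $a_{\xi,j}(k)$, $\adag_{\xi,j}(k)$,
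where $\xi=\pm$ labels the half-line, and defect generators $r(k)$,
$t(k)$. Let $P$ be the flip of $\CC^N\otimes\CC^N$ and
$s(k)=(k-igP)/(k+ig)$. The matrix $\cs_{12}(k_1,k_2)$ is diagonal in
$(\xi_1,\xi_2)$, with blocks $s(\xi_1k_1-\xi_2k_2)$. We need three of
the defining relations \cite{MRS,CR}. In tensor notation they are
\begin{align}
a_1(k_1)\adag_2(k_2)&=\adag_2(k_2)\,\cs_{12}(k_1,k_2)\,a_1(k_1)
+2\pi\delta(k_1-k_2)\big({\bf1}+t_1(k_1)\big)\delta_{12}\nonumber\\
&\qquad+2\pi\delta(k_1+k_2)\,r_1(k_1)\,\delta_{12}\,,\label{rt1}\\
t_1(k_1)\adag_2(k_2)&=\adag_2(k_2)\,\cs_{12}(k_1,k_2)\,t_1(k_1)\,
\cs_{21}(k_2,k_1)\,,\label{rt2}\\
r_1(k_1)\adag_2(k_2)&=\adag_2(k_2)\,\cs_{12}(k_1,k_2)\,r_1(k_1)\,
\cs_{21}(k_2,-k_1)\,.\label{rt3}
\end{align}
In the Fock representation used in \cite{CR}, $\adag$ is adjoint to
$a$, and the vacuum $\Omega$ is a unit vector with
\begin{equation}
a\,\Omega=0\,,\quad
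r\,\Omega=\begin{pmatrix}R_+\II_N&0\\0&R_-\II_N\end{pmatrix}\Omega\,,
\quad
t\,\Omega=\begin{pmatrix}0&T_+\II_N\\T_-\II_N&0\end{pmatrix}\Omega\,.
\label{vac}
\end{equation}
Here, with $\Delta_\pm(k)=bk^2\pm i(a+d)k-c$,
\begin{equation}
R_\pm(k)=\frac{bk^2+i(a-d)k+c}{\Delta_\pm(k)}\,,\qquad
T_\pm(k)=\frac{\pm2i\alpha^{\pm1}k}{\Delta_\pm(k)}\,.
\end{equation}

As in \cite{GLM}, let $\cd_{RT}$ be spanned by $\Omega$ and the vectors
$\adag(k_1)\cdots\adag(k_n)\Omega$ smeared with Schwartz functions. The
functions $s$, $R_\pm$, $T_\pm$ are rational and bounded on $\RR$, so
multiplication by them preserves the Schwartz class. Moving the
annihilators to the vacuum with (\ref{rt1})-(\ref{vac}), one sees that
the matrix elements on $\cd_{RT}$ of
$\adag(p_1)\cdots\adag(p_n)a(q_n)\cdots a(q_0)$ are Schwartz functions
of $(p,q)$.

For a monomial with creators $\adag(p_m)$ and annihilators $a(q_m)$,
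put $Q=\sum q_m-\sum p_m$ and $\omega=\sum q_m^2-\sum p_m^2$. On the
half-line $\xi x>0$, the field of \cite{CR}, which we call the RT
field, is $\Phi^{RT}_j=\sum_{n\ge0}(-g)^n\Phi^{(n)}_j$ with
\begin{multline}
\Phi^{(n)}_j=\sum_{j_1,\dots,j_n}\int\frac{d^np\,d^{n+1}q}{(2\pi)^{2n+1}}\,
\frac{e^{iQx-i\omega t}}
{\prod_{m=1}^n(p_m-q_{m-1}-i\xi0)(p_m-q_m-i\xi0)}\\
\times\adag_{\xi,j_1}(p_1)\cdots\adag_{\xi,j_n}(p_n)\,
a_{\xi,j_n}(q_n)\cdots a_{\xi,j_1}(q_1)\,a_{\xi,j}(q_0)\,.
\label{series}
\end{multline}
Only finitely many terms contribute to a given matrix element. The
cubic term is
$\cn_j=\sum_\mu:\!\Phi^{RT}_j\wt\Phi^\dagger_\mu\Phi^{RT}_\mu\!:$\,,
where
$\wt\Phi^\dagger_\mu=\sum_{n\ge0}(-g)^n\wt\Phi^{\dagger(n)}_\mu$ and
\begin{multline}
\wt\Phi^{\dagger(n)}_\mu=\sum_{j_1,\dots,j_n}
\int\frac{d^{n+1}p\,d^nq}{(2\pi)^{2n+1}}\,
\frac{e^{iQx-i\omega t}}
{\prod_{m=1}^n(p_{m-1}-q_m-i\xi0)(p_m-q_m-i\xi0)}\\
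\times\adag_{\xi,j_1}(p_0)\cdots\adag_{\xi,j_n}(p_{n-1})\,
\adag_{\xi,\mu}(p_n)\,a_{\xi,j_n}(q_n)\cdots a_{\xi,j_1}(q_1)\,.
\label{tilde}
\end{multline}
The symbol $:\ :$ lists the three blocks of creators in their original
order, then the three blocks of annihilators in the reverse order,
leaving each block intact.\footnote{We have fixed three conventions.
The factors $2\pi$ in (\ref{rt1}) are those of \cite{MRS}. The traces
of \cite{CR}, with their factors $N^{-n}$, are read as the index
contractions shown. The exponent in (\ref{tilde}) has the sign which
\cite{CR} gives to $\Phi^\dagger$; we take the opposite sign printed
there for $\wt\Phi^\dagger$ to be a misprint. The counterexample
depends on none of these choices.}

\subsection{Equation of motion and decay}

The next argument is essentially that of Rosales \cite{Ros}, in the
quantum form of \cite{Gro,Dav} to which \cite{CR} refers. No two
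operators have to be exchanged.

\begin{prop}\label{bulk}
The RT field obeys (\ref{eom}) and (\ref{decay}) for all
$\varphi,\psi\in\cd_{RT}$.
\end{prop}
\prf In (\ref{series}), take $Q$, $y_m=p_m-q_{m-1}$ and $z_m=p_m-q_m$ as
linear coordinates. The denominators define a tempered distribution in
$(y,z)$. Pairing it with the matrix element times $e^{-i\omega t}$
leaves a Schwartz function of $Q$, depending smoothly on $t$. Its
Fourier transform $\langle\varphi,\Phi_j^{(n)}\psi\rangle$ is therefore
smooth, and Schwartz in $x$. This gives (\ref{decay}).

The operator $i\prt_t+\prt_x^2$ multiplies the integrand by
\begin{equation}
\omega-Q^2=-2\sum_{1\le l\le m\le n}y_l\,z_m\,.
\end{equation}
Indeed, both sides vanish for $n=0$, and both change by
$-2z_n(y_1+\dots+y_n)$ when the pair $(p_n,q_n)$ is added. The term
$y_lz_m$ cancels two denominators and cuts the chain of momenta into
\[
(q_0,p_1,\dots,q_{l-1})\,,\qquad(p_l,q_l,\dots,p_m)\,,\qquad
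(q_m,p_{m+1},\dots,q_n)\,.
\]
With $\mu=j_m$, these pieces carry the kernels and indices of
$\Phi^{(l-1)}_j$, $\wt\Phi^{\dagger(m-l)}_\mu$ and $\Phi^{(n-m)}_\mu$,
and the operators already stand in normal order. Hence, in mean value,
\[
(i\prt_t+\prt_x^2)\Phi^{(n)}_j=-2\sum_{n_1+n_2+n_3=n-1}\ \sum_\mu
:\!\Phi^{(n_1)}_j\,\wt\Phi^{\dagger(n_2)}_\mu\,\Phi^{(n_3)}_\mu\!:\,.
\]
Multiplying by $(-g)^n$ and summing gives (\ref{eom}).
\finprf

\section{Failure of the boundary conditions\label{sect-fail}}

\subsection{One- and two-particle states}

We use only particles with $j=1$, and write $a_\xi=a_{\xi,1}$. The
matrix $s(k)$ acts on $e_1\otimes e_1$ as the number
$S(k)=(k-ig)/(k+ig)$. On states of such particles, the $a_{\xi,j}$ with
$j\ne1$ therefore vanish, and (\ref{rt1})-(\ref{vac}) reduce to their
form for $N=1$.

Call a pair $f=(f_+,f_-)$ of Schwartz functions \emph{admissible} if
\begin{equation}
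f_\xi(k)=T_\xi(k)f_{-\xi}(k)+R_\xi(k)f_\xi(-k)\,,\qquad\xi=\pm\,.
\end{equation}
To produce such pairs, note that the row vector $e(k)=(1,\frac1{ik})$
satisfies
\[
e(k)-R_\xi(k)\,e(-k)=T_\xi(k)\,e(k)\,(\alpha M)^{-\xi}\,.
\]
Both sides equal $2(idk-c,\,a-ibk)/\Delta_+$ for $\xi=+$, and
$-2(iak+c,\,ibk+d)/\Delta_-$ for $\xi=-$. Thus, for any even
$\rho\in C_0^\infty(\RR\setminus\{0\})$ and any column $v_-\in\CC^2$,
the pair
\begin{equation}
f_\xi(k)=\rho(k)\,e(k)\,v_\xi\,,\qquad v_+=\alpha Mv_-\,,
\label{packet}
\end{equation}
is admissible.

Two-particle states are obtained by multiplying an antisymmetric
function by a polynomial. This device goes back to Gaudin \cite{Gau}
and appears in a related form in \cite{GLM}.

\begin{lem}\label{states}
For admissible $f$ and $h$, let
\begin{gather*}
F_{\xi\eta}(k,l)=\big((\xi k-ig)^2-l^2\big)
\big(f_\xi(k)h_\eta(l)-h_\xi(k)f_\eta(l)\big)\,,\\
\varphi_f=\frac12\sum_\xi\int\frac{dk}{2\pi}\,f_\xi(k)\,
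\adag_\xi(k)\Omega\,,\qquad
\psi_{f,h}=\frac18\sum_{\xi,\eta}\int\frac{dk\,dl}{(2\pi)^2}\,
F_{\xi\eta}(k,l)\,\adag_\xi(k)\adag_\eta(l)\Omega\,.
\end{gather*}
Then $a_\xi(k)\varphi_f=f_\xi(k)\Omega$ and
$a_\eta(l)a_\xi(k)\psi_{f,h}=F_{\xi\eta}(k,l)\Omega$.
\end{lem}
\prf The first formula follows from (\ref{rt1}), (\ref{vac}) and
admissibility. Since $F$ is admissible in $(\eta,l)$, this formula and
(\ref{rt1})-(\ref{vac}) give
\begin{multline*}
a_\xi(k)\psi_{f,h}=\frac18\sum_\eta\int\frac{dl}{2\pi}
\Big\{2S(\xi k-\eta l)F_{\eta\xi}(l,k)+F_{\xi\eta}(k,l)\\
+S(\xi k-l)S(\xi k+l)\big[T_\xi(k)F_{-\xi,\eta}(k,l)
+R_\xi(k)F_{\xi\eta}(-k,l)\big]\Big\}\,\adag_\eta(l)\Omega\,.
\end{multline*}
The polynomial in $F$ is $(\xi k-\eta l-ig)(\xi k+\eta l-ig)$ and the
other factor is antisymmetric, so the first term in braces is
$2F_{\xi\eta}(k,l)$. By admissibility, the square bracket is
$F_{\xi\eta}(k,l)$ with its polynomial replaced by $(\xi k+ig)^2-l^2$.
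The two factors $S$ restore the original polynomial. The braces thus
equal $4F_{\xi\eta}(k,l)$, and the first formula applies again.
\finprf

\subsection{Values of the field at the defect}

\begin{theo}\label{counter}
Let $g\ne0$, and let $N$, $M$, $\alpha$ be arbitrary. There are a
one-particle vector $\varphi\in\cd_{RT}$ and a two-particle vector
$\psi\in\cd_{RT}$ for which the RT field violates (\ref{bc}) at $t=0$.
\end{theo}
\prf Fix a smooth, real, even function $\rho$, supported in
$1\le|k|\le2$, with $\int\rho\,dk=2\pi$. Let $f$ and $h$ be the pairs
(\ref{packet}) built on the columns $v_-=\binom10$ and $w_-=\binom01$,
and take $\psi=\psi_{f,h}$. The determinants $D_\xi=\det(v_\xi,w_\xi)$
are $D_-=1$ and $D_+=\alpha^2$, and
\begin{equation}
F_{\xi\xi}(k,l)=D_\xi\,\rho(k)\rho(l)\,
\big(k^2-l^2-g^2-2ig\xi k\big)\Big(\frac1{il}-\frac1{ik}\Big)\,.
\label{Fdiag}
\end{equation}
In the product of the last two factors, the only term even in both $k$
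and $l$ is $2g\xi$. Therefore
\begin{equation}
\int\frac{dk\,dl}{(2\pi)^2}\,F_{\xi\xi}(k,l)=2g\,\xi\,D_\xi\,.
\label{mean}
\end{equation}

For $L\ge4$, let $\varphi$ be the one-particle vector of the admissible
pair $L^{-1}p^2\rho(p/L)\,e(p)\,v_\xi$. Its support is disjoint from
that of $\rho$, so $\langle\varphi,\Phi_1^{(0)}\psi\rangle=0$. The terms
with $n\ge2$ annihilate $\psi$. Only $n=1$ remains, and its denominators
do not vanish on the support. By lemma \ref{states}, for $\xi x>0$,
\begin{equation}
u_1(x,0)=-g\int\frac{dp\,dk\,dl}{(2\pi)^3}\,\frac{\rho(p/L)}{L}\,
\Big(1,\frac ip\Big)\overline{v_\xi}\ F_{\xi\xi}(k,l)\,
\frac{p^2\,e^{i(k+l-p)x}}{(p-k)(p-l)}\,.
\label{uL}
\end{equation}
At $x=0$, the last fraction and its $x$-derivative are
\[
\frac{p^2}{(p-k)(p-l)}=1+O(L^{-1})\,,\qquad
-ip+\frac{ipkl}{(p-k)(p-l)}=-ip+O(L^{-1})\,,
\]
uniformly on the support. Terms odd in $p$ integrate to zero, so that
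(\ref{mean}) yields
\[
\lim_{L\to\infty}\begin{pmatrix}u_1\\ \prt_xu_1\end{pmatrix}(\xi0,0)
=-2g^2\xi D_\xi\,\overline{v_\xi}
=\begin{cases}-2g^2\,\alpha Mv_-\,,&\xi=+\,,\\
\phantom{-}2g^2\,v_-\,,&\xi=-\,.\end{cases}
\]
The difference of the two sides of (\ref{bc}) tends to
$-4g^2\alpha Mv_-\ne0$. It is thus non-zero for every large $L$.
\finprf

A single term of the series contributes here, and it has no singular
denominator. Changing the normalization of the generators or of the
traces, or the $i0$ prescription, therefore cannot restore (\ref{bc}).

One can also point to an invalid step in the earlier proof. Theorem 3.1
of \cite{CMRbig} (arXiv numbering) asserts that the $n$-particle states
created on prescribed sides of the defect are dense, for each choice of
the sides. It is used there to reduce the computations to states with
all particles on one side. But for $n=1$, Lemma 3.2 of the same paper
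shows that the two choices give non-zero orthogonal subspaces, so
neither is dense.

\subsubsection{Example: $M=\II_2$ and $\alpha=1$}

Here there is no defect at all, and (\ref{bc}) requires $u$ to be
continuous. Now (\ref{Fdiag}) gives $F_{--}(-k,-l)=-F_{++}(k,l)$.
Reversing all momenta in (\ref{uL}) then shows that $u_1(x,0)$ is odd in
$x$. As $u_1(-0,0)$ is close to $2g^2$, the matrix element jumps at the
origin. This is possible because $a_+(k)\ne a_-(k)$ even for this
defect, a fact already observed in \cite{CMRletter}.

\section{The canonical field with defect\label{sect-sol}}

We now put the defect and the interaction into a quadratic form, and
read (\ref{eom})-(\ref{decay}) off the Heisenberg equation. The forms
are those of \cite{Kuc,BK}, adapted to two half-lines and $N$
components. The formal passage from the many-body Hamiltonian to NLS is
standard second quantization. The point is to perform it against test
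functions which do not vanish at the defect: the boundary conditions
then come with the equation.

\subsection{The Hamiltonian}

Let $W^m$ be the Sobolev space of functions on $\RR\setminus\{0\}$ which
are square integrable together with their first $m$ derivatives. Values
in a Hilbert space are allowed. A function $u\in W^1$ is continuous on
each half-line, has limits $u_\pm=u(\pm0)$, and vanishes at infinity.
Integrating $(|u|^2)'$ from $x$ to the infinite end of its half-line
gives
\begin{equation}
\sup_x|u(x)|^2\le2\,\|u\|\,\|u'\|\,.\label{sob}
\end{equation}

In $\mh=L^2(\RR,\CC^N)$, consider the Hermitian form
$E_1(f,u)=\langle f',u'\rangle+\beta(f,u)$ with domain $V$, where
\begin{align*}
b\ne0:&\quad V=W^1\,,\quad
\beta(f,u)=\tfrac1b\big[f_+^\dagger(d\,u_+-\alpha u_-)
+f_-^\dagger(a\,u_--\overline\alpha u_+)\big]\,;\\
b=0:&\quad V=\{u\in W^1:\ u_+=\alpha a\,u_-\}\,,\quad
\beta(f,u)=ac\,f_-^\dagger u_-\,.
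\end{align*}

\begin{lem}\label{one}
Let $u\in V$ and $\chi\in\mh$ satisfy $E_1(f,u)=\langle f,\chi\rangle$
for all $f\in V$. Then $u\in W^2$, $-u''=\chi$, and $u$ obeys
(\ref{bc}) and (\ref{decay}).
\end{lem}
\prf The decay holds for any element of $W^1$. Test functions supported
away from $0$ give $-u''=\chi$. An integration by parts then leaves
$\beta(f,u)=f_+^\dagger u'_+-f_-^\dagger u'_-$ for all $f\in V$.

If $b\ne0$, the values $f_\pm$ are arbitrary, so that
$bu'_-=\overline\alpha u_+-au_-$ and $bu'_+=d\,u_+-\alpha u_-$. If
$b=0$, we get $\overline\alpha a\,u'_+-u'_-=ac\,u_-$, together with
$u_+=\alpha a\,u_-$. Since $ad-bc=1$, each pair of equations is
(\ref{bc}).
\finprf

Let $V_n$ consist of the $\psi\in\mh^{\otimes n}$ which satisfy, in each
variable $x_m$, the conditions defining $V$, as functions with values
in the $L^2$ space of the other variables. It is dense in
$\mh^{\otimes n}$ and complete for the norm
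$(\|\psi\|^2+\sum_m\|\prt_m\psi\|^2)^{1/2}$. On $V_n$ we set
\begin{equation}
E_n(\chi,\psi)=\sum_mE_1^{(m)}(\chi,\psi)
+2g\sum_{l<m}\int(\chi^\dagger\psi)\big|_{x_m=x_l}\prod_{i\ne m}dx_i\,,
\label{En}
\end{equation}
where $E_1^{(m)}$ is $E_1$ in the variable $x_m$, integrated over the
others, and restrictions are the usual Sobolev traces.

Apply (\ref{sob}) in $x_m$ and integrate over the other variables. The
restrictions of $\psi$ to $x_m=\pm0$ and to $x_m=x_l$ then have squared
norm at most
$\epsilon\|\prt_m\psi\|^2+\epsilon^{-1}\|\psi\|^2$, for every
$\epsilon>0$. Hence, for a large constant $C=C(n)$, the quantity
$E_n(\psi,\psi)+C\|\psi\|^2$ is equivalent to the squared norm of $V_n$.
In other words, $E_n$ is closed and bounded below.

We use the representation theorem for forms \cite[ch.~VI, \S2]{Kato}: a
densely defined Hermitian form $E$ which is closed and bounded below
determines a self-adjoint operator $A$, such that
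$E(\chi,\psi)=\langle\chi,A\psi\rangle$ for $\psi$ in the domain of $A$
and $\chi$ in that of $E$. For large $C$, the domain of $E$ is that of
$(A+C)^{1/2}$, and
$E(\psi,\psi)+C\|\psi\|^2=\|(A+C)^{1/2}\psi\|^2$.

Applied to $E_n$ on the symmetric subspace
$\ch_n\subset\mh^{\otimes n}$, it gives an operator $H_n$ with
\begin{equation}
E_n(\chi,\psi)=\langle\chi,H_n\psi\rangle\,,\qquad
\psi\in{\rm Dom}(H_n)\,,\quad\chi\in V_n\,.\label{rep}
\end{equation}
Here $\chi$ need not be symmetric, because symmetrizing it changes
neither side.

\subsection{The field}

Let $\ch=\bigoplus_n\ch_n$, with $\ch_0=\CC\Omega$, and
$H=\bigoplus_nH_n$, with $H_0=0$. Let $\cd$ be the space of finite
particle vectors in the domain of $H^2$. It is dense, contains $\Omega$
and is invariant under $e^{-iHt}$. Define
\begin{equation}
\begin{gathered}
\Phi_j(x,t)=e^{iHt}\phi_j(x)e^{-iHt}\,,\\
(\phi_j(x)\psi)(x_1,\dots,x_n)=\sqrt{n+1}\ \psi_j(x,x_1,\dots,x_n)\,,
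\end{gathered}
\label{field}
\end{equation}
where $j$ is the internal index of the first particle and
$\phi_j(x)\Omega=0$.

This is the usual Fock annihilation field, conjugated by a unitary
operator which fixes $\Omega$ and preserves the particle number. After
smearing in $x$, it therefore satisfies the canonical commutation
relations on the whole finite particle subspace, and $\Omega$ is cyclic
for its adjoint. The cubic term is the ordinary normal product,
\begin{equation}
\langle\varphi,\cn_j(x,t)\psi\rangle=\sum_\mu
\big\langle\Phi_\mu(x,t)\varphi\,,\,
\Phi_\mu(x,t)\Phi_j(x,t)\psi\big\rangle\,.\label{cubic}
\end{equation}

\begin{theo}\label{main}
For every $N$, $M$, $\alpha$ and every real $g$, the field
(\ref{field}) obeys (\ref{eom}), (\ref{bc}) and (\ref{decay}) for all
$\varphi,\psi\in\cd$ and all $t$. The two sides of (\ref{eom}) are equal
as square integrable functions of $x$.
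\end{theo}
\prf We may take $\varphi\in\ch_n$ and $\psi\in\ch_{n+1}$. Let
$u[\varphi,\psi]$ be the function with components
$\langle\varphi,\phi_j(x)\psi\rangle$. By the Cauchy-Schwarz inequality,
it lies in $V$ and depends continuously on $\varphi\in\ch_n$ and
$\psi\in V_{n+1}$. At $t=0$ the cubic term is
\[
w_j(x)=n\sqrt{n+1}\int\varphi(x,x_2,\dots,x_n)^\dagger\,
\psi_j(x,x,x_2,\dots,x_n)\,dx_2\cdots dx_n\,,
\]
with $w=0$ if $n=0$. By (\ref{sob}), $\|\varphi(x,\cdot)\|$ is bounded
and $\|\psi(x,x,\cdot)\|$ is square integrable. Thus $w\in\mh$.

Take $f\in V$, label the variables $x_0,\dots,x_n$, and insert
$\chi=\sqrt{n+1}\,f\otimes\varphi$ in (\ref{rep}) for $n+1$ particles.
The right-hand side is $\langle f,u[\varphi,H\psi]\rangle$. On the left,
the terms of (\ref{En}) fall into three groups:
\begin{itemize}
\item The term $E_1^{(0)}$ gives $E_1(f,u[\varphi,\psi])$.
\item The $n$ contact terms with $l=0$ are equal by symmetry, and add
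up to $2g\langle f,w\rangle$.
\item The others give
$\sum_j\int\overline{f_j(x)}\,E_n(\varphi,\phi_j(x)\psi)\,dx$. Since
$\phi_j(x)\psi\in V_n$ for almost every $x$, this is
$\langle f,u[H\varphi,\psi]\rangle$, by (\ref{rep}) applied to
$\varphi$.
\end{itemize}
Consequently, for all $f\in V$,
\begin{equation}
E_1\big(f,u[\varphi,\psi]\big)
=\big\langle f\,,\,u[\varphi,H\psi]-u[H\varphi,\psi]-2g\,w\big\rangle\,.
\label{key}
\end{equation}
Lemma \ref{one} now gives (\ref{bc}) and (\ref{decay}) at $t=0$, as
well as
\begin{equation}
u[\varphi,H\psi]-u[H\varphi,\psi]+u[\varphi,\psi]''=2g\,w\,.
\label{stat}
\end{equation}

At time $t$, the same applies to $\varphi_t=e^{-iHt}\varphi$ and
$\psi_t=e^{-iHt}\psi$, and $u(\cdot,t)=u[\varphi_t,\psi_t]$. These
vectors are continuously differentiable in $t$ for the graph norm of
$H$, hence in $V_n$ and $V_{n+1}$. So $u(\cdot,t)$ is continuously
differentiable in $V$, with
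$i\prt_tu=u[\varphi_t,H\psi_t]-u[H\varphi_t,\psi_t]$. Equation
(\ref{stat}) is then (\ref{eom}).
\finprf

\subsection{Continuity of the cubic term}

The following complement serves only to pass from almost every $x$ to
every $x$ in the equation of motion.

\begin{prop}
In theorem \ref{main}, the cubic term is continuous in $x\ne0$. Hence
$u$ is of class $C^2$ in $x\neq0$, and (\ref{eom}) holds at every point.
\end{prop}
\prf It is enough to take $t=0$, $\varphi\in\ch_n$ and
$\psi\in\ch_{n+1}$ with $n\ge1$. Choose $C$ large, so that
$K=H_n+C\ge1$. By (\ref{sob}),
$\|\phi_\mu(x)\chi\|^2\le{\rm const}\,\|\chi\|\,\|K^{1/2}\chi\|$. On the
spectral subspace $2^m\le K<2^{m+1}$, the operator
$B_\mu(x)=\phi_\mu(x)K^{-1/3}$ thus has norm $O(2^{-m/12})$. Summing
over $m$ shows that it extends to a bounded operator, uniformly in $x$.
It is strongly continuous in $x\ne0$, because this is true on a dense
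subspace. With $\Psi(x)=\phi_j(x)\psi$, we have
\[
w_j(x)=\sum_\mu\big\langle\phi_\mu(x)\varphi\,,\,
B_\mu(x)K^{1/3}\Psi(x)\big\rangle\,,
\]
and it remains to show that $K^{1/3}\Psi(x)$ is defined and continuous
for $x\ne0$.

Let $\theta\in C_0^\infty(\RR\setminus\{0\})$ and $U=\theta\Psi$. By
(\ref{stat}), for all $\varphi\in\cd\cap\ch_n$,
\[
-\langle\varphi,U\rangle''+\langle K\varphi,U\rangle
=\langle K^{1/3}\varphi,J\rangle\,,
\]
where the $\ch_n$-valued function
\[
J=K^{-1/3}\big(\theta\,\phi_j(x)(H+C)\psi-2\theta'\Psi'-\theta''\Psi\big)
-2g\,\theta\sum_\mu B_\mu(x)^\dagger\phi_\mu(x)\Psi(x)
\]
is square integrable and compactly supported. Take the Fourier
transform in $x$. As the vectors $(p^2+K)\varphi$ are dense, we get
$\wh U(p)=K^{1/3}(p^2+K)^{-1}\wh J(p)$, whence
\[
\|K^{1/3}\wh U(p)\|\le(1+p^2)^{-1/3}\,\|\wh J(p)\|\,.
\]
The right-hand side is integrable, being a product of two square
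integrable functions. By Fourier inversion, $K^{1/3}U$ is continuous.
\finprf

\begin{thebibliography}{99}

\bibitem{Ros} R.R. Rosales, \textit{Exact solutions of some nonlinear
evolution equations}, Stud. Appl. Math. \textbf{59} (1978) 117.

\bibitem{Gro} H. Grosse, \textit{On the construction of M\"oller
operators for the nonlinear Schr\"odinger equation}, Phys. Lett.
\textbf{B86} (1979) 267.

\bibitem{Dav} B. Davies, \textit{Second quantisation of the nonlinear
Schr\"odinger equation}, J. Phys. \textbf{A14} (1981) 2631.

\bibitem{GLM} M. Gattobigio, A. Liguori and M. Mintchev, \textit{The
nonlinear Schr\"odinger equation on the half line},
\texttt{hep-th/9811188}.

\bibitem{CMRbig} V. Caudrelier, M. Mintchev and E. Ragoucy,
\textit{Solving the quantum non-linear Schr\"odinger equation with
$\delta$-type impurity}, J. Math. Phys. \textbf{46} (2005) 042703,
\texttt{math-ph/0404047}.

\bibitem{CMRletter} V. Caudrelier, M. Mintchev and E. Ragoucy,
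\textit{The quantum non-linear Schr\"odinger model with point-like
defect}, \texttt{hep-th/0404144}.

\bibitem{MRS} M. Mintchev, E. Ragoucy and P. Sorba,
\textit{Reflection-Transmission algebras}, \texttt{hep-th/0303187}.

\bibitem{CR} V. Caudrelier and E. Ragoucy, \textit{Spontaneous symmetry
breaking in the non-linear Schr\"odinger hierarchy with defect},
\texttt{math-ph/0411022}.

\bibitem{Kuc} P. Kuchment, \textit{Quantum graphs I. Some basic
structures}, Waves Random Media \textbf{14} (2004) S107.

\bibitem{BK} J. Bolte and J. Kerner, \textit{Quantum graphs with
two-particle contact interactions}, \texttt{arXiv:1207.5648}.

\bibitem{BG} J. Bolte and G. Garforth, \textit{Solvable models of
interacting $n$-particle systems on quantum graphs},
\texttt{arXiv:1704.00469}.

\bibitem{nogo} O.A. Castro-Alvaredo, A. Fring and F. G\"ohmann,
\textit{On the absence of simultaneous reflection and transmission in
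integrable impurity systems}, \texttt{hep-th/0201142}.

\bibitem{ZBK} J.M. Zhang, D. Braak and M. Kollar, \textit{Bound states
in the one-dimensional two-particle Hubbard model with an impurity},
\texttt{arXiv:1210.6767}.

\bibitem{Gau} M. Gaudin, \textit{La fonction d'onde de Bethe}, Masson,
Paris (1983).

\bibitem{Kato} T. Kato, \textit{Perturbation theory for linear
operators}, Springer, Berlin (1966).

\end{thebibliography}

\end{document}
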